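\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gL}{\Lambda}
\newcommand{\GB}{\Gamma_{\cB}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Detecting torsion-generated groups]{Detecting torsion-generated groups:\\ a short proof and a correction}
\author{Claude}
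\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit Stark's characterization of the groups quasi-isometric to a torsion-generated group, among one-ended non-Fuchsian hyperbolic groups with no rigid JSJ vertex. As stated, the characterization is false: it tacitly assumes that each JSJ edge group equals the adjacent two-ended vertex group. We give a short proof of the theorem with this hypothesis supplied. The proof unfolds the graph of blocks from a single root and then writes down a Coxeter group. It applies unchanged when the hypothesis is dropped, and so determines exactly which groups in the class are quasi-isometric to a torsion-generated group or to a Coxeter group. One further lemma settles the right-angled case, where the answer is different.
\end{abstract}

\maketitle

\section{Introduction}

Being generated by elements of finite order is not a quasi-isometry invariant, but the geometry of a group can prevent every group in its quasi-isometry class from having this property. Canonical splittings provide such obstructions, since the graph underlying a splitting of a torsion-generated group must be a tree.

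Bowditch~\cite{bowditch} constructed a canonical JSJ splitting over two-ended subgroups for each one-ended hyperbolic group that is not Fuchsian. Let $\cC$ be the class of these groups for which the splitting has no rigid vertex, so that each vertex group is two-ended (Type~I) or maximal hanging Fuchsian (Type~II). By work of Malone~\cite{malone} and Cashen--Martin~\cite{cashenmartin}, a group in $\cC$ is determined up to quasi-isometry by the Bass--Serre tree of the splitting. This tree is encoded by a finite matrix, the {\it degree refinement}, or equivalently by a finite graph with labeled edges, the {\it graph of blocks}.

Dani--Stark--Thomas~\cite[Theorem~1.16]{dst} showed that a geometric amalgam of free groups over a tree is commensurable to a right-angled Coxeter group. Building on this, Stark~\cite[Theorem~1.1]{stark} stated that the following conditions on $G\in\cC$ are equivalent.
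\begin{enumerate}
\item[(a)] Some right-angled Coxeter group is quasi-isometric to $G$.
\item[(b)] Some torsion-generated group is quasi-isometric to $G$.
\item[(c)] Some group whose JSJ graph is a tree is quasi-isometric to $G$.
\item[(d)] The graph of blocks of $G$ has two properties:
 \begin{itemize}
 \item[(M1)] it is a tree;
 \item[(M2)] no embedded path between two Type~I vertices has its first and last labels both greater than~$1$.
 \end{itemize}
\end{enumerate}

Our aim is a simpler proof. However, the equivalence is false as stated (Example~\ref{ex:counter}), so the statement must first be repaired. Call the index of a JSJ edge group in the adjacent two-ended vertex group an {\it edge index}. The argument in \cite{stark} counts edges as though every edge index were~$1$. This holds for geometric amalgams of free groups, but it can fail even for right-angled Coxeter groups. Keeping track of the indices costs only a few lines. For a set $S$ of positive integers, let $\cC_S$ consist of the groups in $\cC$ whose edge indices all lie in~$S$.

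\begin{thm}\label{thm:main}
Let $G\in\cC$, and let $S$ be a set of positive integers containing $1$. Then the four conditions below are equivalent.
\begin{enumerate}
\item Some Coxeter group in $\cC_S$ is quasi-isometric to $G$.
\item Some torsion-generated group in $\cC_S$ is quasi-isometric to $G$.
\item Some group in $\cC_S$ whose JSJ graph is a tree is quasi-isometric to $G$.
\item The graph of blocks of $G$ has two properties:
 \begin{itemize}
 \item[(M1)] it is a tree;
 \item[(M2)$_S$] no embedded path between two Type~I vertices has its first and last labels both outside~$S$.
 \end{itemize}
\end{enumerate}
If $S$ consists of powers of two, the group in (1) may be taken to be right-angled.
\end{thm}

The case $S=\{1\}$ is Stark's theorem with the missing hypothesis placed on the comparison groups in (a)--(c). Condition (d) is unchanged, and $G$ is still an arbitrary group in $\cC$. Two other choices of $S$ decide (a)--(c) as they were originally posed.

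\begin{thm}\label{thm:unrestricted}
Let $G\in\cC$.
\begin{enumerate}
\item Each of {\rm (b)} and {\rm (c)} is equivalent to {\rm (M1)}, and also to the existence of a Coxeter group quasi-isometric to $G$.
\item Condition {\rm (a)} is equivalent to {\rm (M1)} together with {\rm (M2)}$_S$ for $S=\{1,2,4,8,\dots\}$.
\item One has {\rm (d)} $\Rightarrow$ {\rm (a)} $\Rightarrow$ {\rm (b)} $\Leftrightarrow$ {\rm (c)}. Neither of the first two implications can be reversed, even among geometric amalgams of free groups.
\end{enumerate}
\end{thm}

Thus every implication asserted in \cite[Theorem~1.1]{stark} is either proved or disproved here. We do not examine the commensurability results of that paper.

The proof of Theorem~\ref{thm:main} has three steps. Necessity of (4) is a valence count. This is Stark's argument \cite[Lemmas~4.1 and~4.3]{stark}, which extends \cite[Example~8.1]{dst}; we merge its two cases and add weights. The simplification lies in the other two steps. To obtain a finite tree from (4), Stark introduces a vertex-splitting move, proves that it preserves the degree refinement, and iterates it in a nested recursion. We observe instead that (M2) is the hypothesis of Helly's theorem for a family of half-trees. A common vertex of these serves as a root, and the paths leaving the root form the required tree. To pass from the tree to a Coxeter group, Stark invokes \cite[Theorem~1.16]{dst}, which is proved by constructing finite covers of orbicomplexes and rests on the description of JSJ trees by Dani--Thomas~\cite{danithomas}. That theorem gives commensurability, which is more than is needed. We amalgamate polygon reflection groups along the tree and read off the JSJ tree from an explicit subgroup, namely the commutator subgroup when $S=\{1\}$.

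Apart from textbook facts, we quote three results, all of which are also inputs to \cite{stark}: Bowditch's theorem, the quasi-isometry classification in $\cC$, and the description of the JSJ splitting of a geometric amalgam. No result proved in \cite{stark} or \cite{dst} is used. We know of no other proof of Stark's theorem and no earlier correction.

Several ingredients have precedents. Right-angled polygons with reflecting sides are the pieces of the orbicomplexes in \cite{dst}. Finite factors are used to create branching in Bourdon's buildings~\cite{bourdon}, and edge index two is already visible in \cite{danithomas}, for a cut pair with a common neighbor. Rooted trees of blocks similar to ours occur in the work of Arvind--K\"obler--Rattan--Verbitsky~\cite{akrv} on color refinement of finite graphs.

\subsection*{Outline} Section~\ref{sec:prelims} states the quoted results, and Section~\ref{sec:blocks} introduces the graph of blocks and its models. Section~\ref{sec:char} proves Theorem~\ref{thm:main}. Section~\ref{sec:racg} gives the counterexamples and deduces Theorem~\ref{thm:unrestricted}.

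\section{Preliminaries}\label{sec:prelims}

\subsection{Graph theory}

We use Bass--Serre theory as in \cite{serre}. In particular, if $e$ is an edge at a vertex $z$ of a bipartite graph of groups, then $e$ has $[G_z:G_e]$ lifts at each lift of $z$ to the Bass--Serre tree. We also use the {\it Helly property}: finitely many pairwise intersecting subtrees of a tree share a vertex \cite[I.6.5]{serre}. The next lemma is standard; compare \cite{leighton}.

\begin{lemma}\label{lem:colors}
Let $\cT$ and $\cT'$ be countable trees with colored vertices. Suppose there are $m_{ij}\in\{0,1,\dots,\infty\}$ such that, in both trees, each vertex of color $i$ has $m_{ij}$ neighbors of color $j$. If $z\in\cT$ and $z'\in\cT'$ have the same color, then some color-preserving isomorphism $\cT\to\cT'$ sends $z$ to $z'$.
\end{lemma}
\begin{proof}
Root the trees at $z$ and $z'$ and match vertices one level at a time. Two matched vertices have the same color, as do their parents if they have any. So they have equally many children of each color, and the matching extends.
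\end{proof}

\subsection{JSJ decomposition and edge indices}

Groups compared by quasi-isometry are finitely generated. For $G\in\cC$, let $\cT_G$ denote Bowditch's {\it JSJ tree}. The quotient $\cT_G/G$ is the {\it JSJ graph}. We need the following properties; see also the summary in \cite[Section~2.3]{danithomas}.

\begin{thm}[{\cite[Theorems~0.1 and~5.28]{bowditch}}]\label{thm:bowditch}
Let $G\in\cC$.
\begin{enumerate}
\item The action of $G$ on $\cT_G$ is minimal, with finite quotient and two-ended edge stabilizers. Each edge joins a vertex of Type~I to a vertex of Type~II. A Type~I vertex has two-ended stabilizer and finite valence at least three. A Type~II vertex has non-elementary virtually free stabilizer and infinite valence.
\item The tree and its vertex types are determined naturally by the topology of $\partial G$. Hence any group quasi-isometric to $G$ lies in $\cC$ and has JSJ tree isomorphic to $\cT_G$, and the JSJ tree of a finite-index subgroup is $\cT_G$ with the restricted action.
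\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~4.14]{malone}, \cite[Theorem~4.9]{cashenmartin}}]\label{thm:qi}
Two groups in $\cC$ with isomorphic JSJ trees are quasi-isometric.
\end{thm}

Isomorphisms of these trees preserve types, since valence detects the type. If $e$ is an edge of the JSJ graph with Type~I endpoint $u$, its {\it edge index} is $[G_u:G_e]$. It is finite because both groups are two-ended.

\subsection{Geometric amalgams and Coxeter groups}

\begin{defn}\label{def:amalgam}
Let $H$ act with finite quotient on a tree $\cT$, preserving a bipartition into Types~I and~II. We say $H$ acts as a {\it geometric amalgam of free groups} if:
\begin{enumerate}
\item[(G1)] each Type~I vertex has valence at least three, and its stabilizer is infinite cyclic and fixes all incident edges;
\item[(G2)] the stabilizer of each Type~II vertex is the deck group of the universal cover $C$ of a compact hyperbolic surface with nonempty geodesic boundary, and the incident edges correspond equivariantly to the boundary lines of $C$.
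\end{enumerate}
\end{defn}

This is the Bass--Serre form of the usual definition, in which the boundary curves of finitely many surfaces are glued homeomorphically to circles, at least three to each circle.

\begin{thm}[{\cite[Section~4.1]{malone}; see also \cite[Section~3]{lafont}}]\label{thm:amalgam}
If $H$ acts on $\cT$ as a geometric amalgam of free groups, then $H\in\cC$ and $\cT$ is $H$-equivariantly isomorphic to $\cT_H$.
\end{thm}

\begin{lemma}\label{lem:virtual}
Suppose $W$ acts on a tree $\cT$, and a finite-index normal subgroup $H$ acts as a geometric amalgam of free groups. Then $W\in\cC$ and $\cT$ is $W$-equivariantly isomorphic to $\cT_W$.
\end{lemma}
\begin{proof}
By Theorems~\ref{thm:amalgam} and~\ref{thm:bowditch}(2), we have $W\in\cC$ and an $H$-equivariant isomorphism $\theta:\cT\to\cT_W$. Distinct vertices have distinct stabilizers in $H$, because a Type~II stabilizer fixes no edge and no nontrivial element of $H$ fixes two edges at a Type~II vertex. For $g\in W$ and a vertex $z$, both $\theta(gz)$ and $g\theta(z)$ have stabilizer $gH_zg^{-1}$ in $H$. So they coincide.
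\end{proof}

We use three facts about Coxeter groups \cite[Chapters~4, 6 and~12]{davis}. A {\it special subgroup}, that is, one generated by a set of standard generators, is a Coxeter group on that set and contains no other standard generator. The reflections in the sides of a compact right-angled polygon in $\Hy^2$ are the standard generators of a right-angled Coxeter group, which acts simply transitively on the tiles of a tessellation. Finally, every finite subgroup of a Coxeter group is conjugate into a finite special subgroup. In the right-angled case, it follows that finite subgroups are $2$-groups and inject into the abelianization, so the commutator subgroup is torsion-free.

\section{Degree refinement and weighted models}\label{sec:blocks}

Fix $G\in\cC$. A partition of the vertices of $\cT_G$ is {\it equitable} if the number of neighbors that a vertex has in any given part depends only on the part containing the vertex. The orbits of $\Aut(\cT_G)$ form a finite equitable partition, and by Lemma~\ref{lem:colors} every equitable partition refines it. These orbits are therefore the {\it blocks} of the degree partition used in \cite{stark}, and the matrix of neighbor counts is the {\it degree refinement} of $G$.

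\begin{defn}
For a Type~I block $t$ and a Type~II block $f$, let $n(t,f)$ be the number of neighbors in $f$ of a vertex in $t$. The {\it graph of blocks} $\GB$ has the blocks as vertices, and has an edge $tf$ with {\it label} $n(t,f)$ whenever this number is positive.
\end{defn}

The graph $\GB$ is connected. If $tf$ is an edge, then each vertex in $f$ has infinitely many neighbors in $t$, since edge stabilizers have infinite index in Type~II stabilizers. So the labeled graph determines the degree refinement.

\begin{remark}
Stark phrases (M2) in terms of the {\it augmented graph of blocks}, which has $n(t,f)$ parallel edges in place of $tf$. Her condition \cite[Definition~4.2]{stark} says that along an embedded path $t_1,f_1,\dots,f_{k-1},t_k$ with $n(t_1,f_1)>1$, one has $n(t_i,f_j)\le 1$ for $i\ne j$. Under (M1), $n(t_i,f_j)=0$ unless $i\in\{j,j+1\}$. Truncating the path at $t_{j+1}$ shows that her condition is then our (M2), which is (M2)$_{\{1\}}$.
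\end{remark}

\begin{defn}\label{def:model}
A {\it model} of $G$ is a nonempty finite connected graph $\gL$, with positive integer edge weights $w(e)$ and a graph map $\pi:\gL\to\GB$, such that for every edge $tf$ of $\GB$:
\begin{enumerate}
\item[(A)] at each vertex over $t$, the edges over $tf$ have total weight $n(t,f)$;
\item[(B)] at each vertex over $f$, there is at least one edge over $tf$.
\end{enumerate}
A vertex of $\gL$ has the type of its image. The map $\pi$ is onto, since edges lift and $\GB$ is connected.
\end{defn}

\begin{lemma}\label{lem:jsjmodel}
If $G'$ is quasi-isometric to $G$, then the JSJ graph of $G'$, weighted by its edge indices, is a model of $G$.
\end{lemma}
\begin{proof}
Identify $\cT_{G'}$ with $\cT_G$ by Theorem~\ref{thm:bowditch}(2). The group $G'$ preserves each block, so the map $\cT_G\to\GB$ factors through $\cT_G/G'$. Condition (B) is inherited from $\cT_G$. Condition (A) holds because an edge of index $w$ has exactly $w$ lifts at each lift of its Type~I endpoint.
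\end{proof}

\section{Characterization up to quasi-isometry}\label{sec:char}

Fix $G\in\cC$ and a set $S$ of positive integers containing $1$. Call an edge of $\GB$ {\it heavy} if its label is not in $S$.

\subsection{Obstructions}

\begin{lemma}\label{lem:obstruction}
If $G$ has a model that is a tree with all weights in $S$, then {\rm (M1)} and {\rm (M2)}$_S$ hold.
\end{lemma}
\begin{proof}
Otherwise $\GB$ has a subgraph $\gamma$ that is either an embedded cycle or a path forbidden by (M2)$_S$. Consider a vertex $z$ of the nonempty finite forest $\pi^{-1}(\gamma)$. If $\pi(z)$ has valence two in $\gamma$, both edges lift at $z$. If not, $\pi(z)$ is the Type~I endpoint of a heavy edge of $\gamma$. By (A) this edge has at least two lifts at $z$, since no single weight equals its label. So every vertex of the forest has valence at least two, which is impossible.
\end{proof}

\subsection{Construction}

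We first prove the converse of Lemma~\ref{lem:obstruction}, and then turn the resulting tree into a group.

\begin{lemma}\label{lem:unfold}
If {\rm (M1)} and {\rm (M2)}$_S$ hold, then $G$ has a model that is a tree with all weights in $S$.
\end{lemma}
\begin{proof}
Deleting the interior of a heavy edge $e=tf$ cuts the tree $\GB$ in two. Let $Y_e$ be the half containing $t$. If $e'=t'f'$ were a heavy edge with $Y_e\cap Y_{e'}=\emptyset$, the path from $t$ to $t'$ would begin with $e$ and end with $e'$, contrary to (M2)$_S$. By the Helly property, some vertex $r$ lies in every $Y_e$. (If no edge is heavy, any $r$ will do.) Orient $\GB$ away from $r$. Then every heavy edge points from Type~I to Type~II.

Replace each heavy edge $tf$ by $n(t,f)$ parallel copies of weight $1$, and give every other edge its label as weight. Let the vertices of $\gL$ be the directed paths from $r$ in this multigraph, including the trivial path. Join each path to each of its one-edge extensions, by an edge carrying the weight of the added edge. Then $\gL$ is a finite tree with weights in $S$. Let $\pi$ send a path to its endpoint.

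Let $z$ be a vertex of $\gL$, and let $e$ be an edge of $\GB$ at $\pi(z)$. If $e$ leaves $\pi(z)$, its lifts at $z$ correspond to its copies, whose weights sum to its label. If $e$ enters $\pi(z)$, it has exactly one lift at $z$. If in addition $\pi(z)$ has Type~I, then $e$ is not heavy, so the weight of this lift is the label of $e$. This proves (A) and (B).
\end{proof}

\begin{construction}\label{const:group}
Let $\gL$ be a model of $G$ that is a tree. The letter $u$ will denote a Type~I vertex of $\gL$, and $v$ a Type~II vertex.

{\it Polygons.} For each $u$ take an infinite dihedral group $D_u=\Z/2*\Z/2$. For each $v$, of valence $d$, take a right-angled $5d$-gon $\Pi_v\subset\Hy^2$. Mark every fifth side, and name the marked sides $\sigma_{uv}$, one for each neighbor $u$ of $v$. Let $P_v$ be the right-angled Coxeter group generated by the reflections in the unmarked sides. Identify the two generators of $D_u$ with the reflections in the two sides meeting $\sigma_{uv}$.

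{\it Finite factors.} (These are trivial if all weights are $1$.) For each edge $e$ choose a finite Coxeter group $A_e$ with a special subgroup $B_e$ of index $w(e)$, as follows. If $w(e)=2^k$, take $A_e=(\Z/2)^k$ and $B_e=1$. Otherwise take $A_e=\Sym(w(e))$ and $B_e=\Sym(w(e)-1)$. Put $K=\prod_e A_e$. For a vertex $z$, let $K_z\le K$ be the product whose $e$-th factor is $A_e$ if $z$ lies on the same side of $e$ as the Type~I endpoint of $e$, and is $B_e$ otherwise. The ends of an edge $e=uv$ lie on the same side of every other edge, so $K_v$ is a special subgroup of $K_u$ of index $w(e)$.

{\it The group.} Let $W$ be the fundamental group of the tree of groups over $\gL$ with
\[
W_u=D_u\times K_u,\qquad W_{uv}=D_u\times K_v,\qquad W_v=P_v\times K_v,
\]
where the edge maps are the inclusions. Each of these includes a special subgroup into a Coxeter group. Since $\gL$ is a tree, $W$ is presented by the union of the Coxeter presentations of the vertex groups, with generators identified along the edges. Hence $W$ is a Coxeter group. It is right-angled if all weights are powers of two.
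\end{construction}

\begin{prop}\label{prop:group}
The group $W$ lies in $\cC$ and is quasi-isometric to $G$. Its JSJ graph is $\gL$, and its edge indices are the weights of $\gL$.
\end{prop}
\begin{proof}
Let $\cT$ be the Bass--Serre tree of the splitting of $W$, with vertices colored by the map $\cT\to\gL\to\GB$. We have $[W_u:W_{uv}]=w(uv)$ and $[W_v:W_{uv}]=\infty$. So by (A) and (B), for each edge $tf$ of $\GB$, a vertex of color $t$ has $n(t,f)$ neighbors of color $f$, and a vertex of color $f$ has infinitely many of color $t$. Lemma~\ref{lem:colors} gives $\cT\cong\cT_G$. In particular, Type~I vertices of $\cT$ have valence at least three. By Lemma~\ref{lem:virtual} and Theorem~\ref{thm:qi}, it remains to find a finite-index normal subgroup of $W$ that acts on $\cT$ as a geometric amalgam of free groups.

Let $R\subset W$ be the set of standard generators of the groups $P_v$. Map $W$ to the finite group $(\Z/2)^R\times K$ by sending $R$ to the standard basis and including each $K_z$ in $K$. The kernel $H$ satisfies
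\[
H\cap W_u=H\cap W_{uv}=[D_u,D_u]\cong\Z,\qquad H\cap W_v=[P_v,P_v].
\]
As $H$ is normal, the first equation gives (G1), and (G2) need only be checked at one lift of each~$v$.

Let $C\subset\Hy^2$ be the union of the $P_v$-translates of $\Pi_v$. At a corner between two unmarked sides, four tiles of $C$ meet. At any other corner, two tiles meet and form a straight angle. So $C$ is convex with geodesic boundary, and its boundary is made of the translates of the marked sides. The tiles along the boundary line through $\sigma_{uv}$ are exactly the $D_u$-translates of $\Pi_v$. Since $P_v$ acts simply transitively on the tiles of $C$, the set of boundary lines is $\bigsqcup_u P_v/D_u$ as a $P_v$-set, where $u$ runs over the neighbors of $v$. This is also the $P_v$-set of edges at the vertex of $\cT$ with stabilizer $W_v$. Finally, $[P_v,P_v]$ is torsion-free and has finite index in $P_v$, so it acts freely and cocompactly on $C$. This gives (G2).
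\end{proof}

\subsection{Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Coxeter groups are generated by involutions, so (1) implies (2). A group in $\cC$ surjects onto the fundamental group of its JSJ graph, and a torsion-generated free group is trivial, so (2) implies (3). Lemmas~\ref{lem:jsjmodel} and~\ref{lem:obstruction} show that (3) implies (4). Given (4), apply Construction~\ref{const:group} to the model from Lemma~\ref{lem:unfold}. By Proposition~\ref{prop:group}, the result is a Coxeter group in $\cC_S$ quasi-isometric to $G$. It is right-angled if $S$ consists of powers of two.
\end{proof}

\section{The unrestricted conditions}\label{sec:racg}

\subsection{Edge indices of right-angled Coxeter groups}

The first half of the next proof is a special case of the visual decomposition argument of Mihalik--Tschantz~\cite{mt}.

\begin{lemma}\label{lem:two}
Every edge index of a right-angled Coxeter group $W\in\cC$ is a power of two.
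\end{lemma}
\begin{proof}
Fix an orbit of edges in $\cT_W$ and collapse all other edges. By minimality, $W$ fixes no vertex of the resulting tree. Finite subgroups do fix vertices, so each standard generator has a nonempty fixed subtree, and the subtrees of commuting generators meet. By the Helly property, some two generators have disjoint fixed subtrees. Let $e$ be an edge on the shortest path between these subtrees. The generators that do not fix $e$ fall into two nonempty classes, according to the side of $e$ containing their fixed subtree, and generators from different classes do not commute. Hence $W$ splits nontrivially over the special subgroup on the generators fixing $e$. As $W$ is one-ended, this subgroup is infinite. So $e$ is fixed by two non-commuting generators $a$ and $b$.

View $e$ as an edge of $\cT_W$ in the chosen orbit, and let $u$ be its Type~I endpoint. The infinite dihedral group $D=\la a,b\ra$ satisfies $D\le W_e\le W_u$, and it has finite index in the two-ended group $W_u$. Killing all other generators defines a retraction $W\to D$. Its restriction to $W_u$ has kernel of order $[W_u:D]$. This kernel is a finite subgroup of $W$, hence a $2$-group, and $[W_u:W_e]$ divides its order.
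\end{proof}

\subsection{Counterexamples}

\begin{example}\label{ex:counter}
Let $3\le p<q$. Attach the two boundary curves of a twice-holed torus to two circles by covering maps of degrees $p$ and $q$. The fundamental group
\[
L_{p,q}=\la\, c,d,x,y \mid [c,d]\,x^py^q\,\ra
\]
splits over a path with two edges, with vertex groups $\la x\ra$, the surface group, and $\la y\ra$. Let $G_{p,q}$ be the kernel of the map $L_{p,q}\to\Z/p\times\Z/q$ that kills $c$ and $d$ and sends $x$ and $y$ to $(1,0)$ and $(0,1)$. It contains the surface group and meets the cyclic vertex groups in the edge groups $\la x^p\ra$ and $\la y^q\ra$. So it acts on the Bass--Serre tree as a geometric amalgam of free groups. By Lemma~\ref{lem:virtual}, this tree is the JSJ tree of both groups. The JSJ graph of $L_{p,q}$ is a path, so $G_{p,q}$ satisfies (c).

Each Type~I vertex of the tree has valence $p$ or $q$, and each Type~II vertex has infinitely many neighbors of both kinds. So the partition by valence is equitable, and the graph of blocks is
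\[
t_1\ \overset{p}{\text{------}}\ f\ \overset{q}{\text{------}}\ t_2 .
\]
Thus $G_{p,q}$ fails (d). More precisely, it satisfies (M1), and it satisfies (M2)$_S$ exactly when $p\in S$ or $q\in S$.

Now let $S$ be the set of powers of two. By Theorem~\ref{thm:main}, the group $G_{4,8}$ satisfies (a), although it fails (d). Explicitly, Construction~\ref{const:group} yields the right-angled Coxeter group whose defining graph is obtained from a $10$-cycle by replacing two opposite vertices with cliques of sizes $2$ and $3$, each joined to the two neighbors of the vertex it replaces. On the other hand, $G_{3,5}$ satisfies (c) but fails (a), by Lemma~\ref{lem:two} and Theorem~\ref{thm:main}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:unrestricted}]
Every group quasi-isometric to $G$ lies in $\cC$. Part (1) is therefore Theorem~\ref{thm:main} with $S$ the set of all positive integers, for which $\cC_S=\cC$ and (M2)$_S$ is vacuous. Part (2) follows from Lemma~\ref{lem:two} and Theorem~\ref{thm:main} with $S$ the set of powers of two. The implications in (3) follow from (1) and (2), since (M2) implies (M2)$_S$. The groups $G_{4,8}$ and $G_{3,5}$ show that the first two do not reverse.
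\end{proof}

\begin{remark}
In \cite[Definition~3.4]{stark}, the degree refinement is defined from the JSJ tree, as it is here, and is then computed from the JSJ graph by counting each edge once at its Type~I endpoint. By Lemma~\ref{lem:jsjmodel}, an edge should be counted as many times as its index. The discrepancy enters in \cite[Lemma~4.3]{stark}, and again in the proof of \cite[Theorem~4.10]{stark}, where a group whose JSJ graph is a tree is replaced by a geometric amalgam over a tree. Adopting the unweighted count as the definition does not rescue the statement, because the two counts agree for the groups $G_{p,q}$. The result \cite[Theorem~1.16]{dst} concerns only geometric amalgams and is not affected.
\end{remark}

\end{document}
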